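\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\LARGE\bf Packings of tori and hyperk\"ahler manifolds\\[2mm]
by toric domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
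\end{center}

\begin{abstract}
A symplectic packing of a manifold is a collection of disjoint
symplectic embeddings of given shapes. Entov and Verbitsky showed that
volume is the only obstruction to packing a torus or a hyperk\"ahler
manifold by ellipsoids. We prove the same for arbitrary collections of
complete Reinhardt domains, for instance polydisks of different sizes
and proportions, when the symplectic class is irrational. The result
holds for all linear tori and for all hyperk\"ahler manifolds with
$b_2\geq 5$. We also prove that, for a given collection and a given
volume, at most finitely many rational forms are exceptions, up to
diffeomorphism.
\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

Symplectic embeddings preserve volume. Since Gromov's work \cite{Gr},
it has been known that they obey further restrictions. For packings by
balls, these restrictions are closely related to the K\"ahler cones of
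blow-ups (\cite{MP}), and much is known about them; see \cite{Bi} for
dimension four and \cite{O2} for packings of a ball in higher dimensions.

One may ask for which manifolds and shapes there is no restriction other
than volume. Latschev, McDuff and Schlenk proved this for balls in a
linear four-torus (\cite{LMS}). Entov and Verbitsky extended their
theorem to all tori and hyperk\"ahler manifolds with K\"ahler forms,
first for balls (\cite{EV1}) and then for ellipsoids (\cite{EV2}).
Both proofs replace the shape by the exceptional divisor of a blow-up.

A polydisk does not correspond to a blow-up of a point, and it cannot be
handled by enclosing it in an ellipsoid: a product of $m$ equal disks
fills at most the fraction $m!/m^m$ of any ellipsoid (\cite{GH}). For
such shapes, Entov and Verbitsky introduced a different method. Using
Ratner's theorem, they showed that the fraction of the volume that can
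be filled is the same for all irrational forms in a deformation class
(\cite{EV1}). To compute this fraction, one still needs an efficient
packing for some form. A tiling of $\R^{2m}$ provides one for
\emph{equal} polydisks in a \emph{torus}, and in this case they obtained
full packings. This left open the case of unequal polydisks in a torus,
and the case of even one polydisk in a hyperk\"ahler manifold.

In the present paper we solve both problems for irrational forms, and
for a much larger class of shapes. It contains all complete Reinhardt
domains, hence all convex and all concave toric domains, as well as the
Lagrangian products of a parallelepiped and a convex body. Any finite
collection of such shapes packs an irrational torus or an irrational
hyperk\"ahler manifold with $b_2\geq5$, as soon as the volume permits.
Rational forms have the same property, with finitely many possible
exceptions for each collection and each value of the volume
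(Theorem~\ref{main}).

The main step is an almost full packing of a product of large annuli and
small two-tori. We wrap the shape around the tori, spread its sheets
evenly by a random linear map, and stack the sheets on top of one
another. The wrapping goes back to Traynor (\cite{Tr}) and to Guth and
Polterovich (\cite{Gu}), and shears were used to fill tori in
\cite{LMS}. We then show that such a product occupies almost all the
volume of a holomorphic Lagrangian fibration with small fibers. The
monodromy argument of \cite{EV1} transfers the packing to the other
forms. A similar passage from Lagrangian fibrations to a whole
deformation class was used by Kamenova and Verbitsky for Kobayashi
non-hyperbolicity (\cite{KV}).

\subsection{Symplectic packings}

We identify $\C^m$ with $\R^m_q\times\R^m_p$, equipped with the form
$\omega_0=\sum dp_i\wedge dq_i$. Throughout, $m\geq2$. The volume of a
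$2m$-dimensional symplectic manifold is the integral of $\omega^m/m!$.

\begin{definition}
Compact sets $K_1,\dots,K_k\subset\R^{2m}$ {\bf pack} a symplectic
manifold $(M,\omega)$ of dimension $2m$ if they have neighbourhoods
which embed symplectically into $M$ with pairwise disjoint images.
\end{definition}

\begin{definition}
A compact set $K\subset\R^{2m}$ is {\bf admissible} if it is of one of
the following two kinds.
\begin{itemize}
\item[(R)] $K$ is {\bf complete Reinhardt}: if $z\in K$ and
$|z_i'|\leq|z_i|$ for all $i$, then $z'\in K$.
\item[(L)] $K=\Pi\times C$, where $\Pi\subset\R^m_q$ is a
non-degenerate parallelepiped and $C\subset\R^m_p$ is convex.
\end{itemize}
\end{definition}

\begin{remark}
Balls, ellipsoids, polydisks and their products are of kind (R). A set
of kind (R) is the preimage of its {\bf moment image}
$\Omega\subset\R^m_{\geq0}$ under the map
$z\mapsto(\pi|z_1|^2,\dots,\pi|z_m|^2)$, and its volume is the Lebesgue
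measure $|\Omega|$. Every admissible set is star-shaped.
\end{remark}

We shall use two known embedding results. The first is two-dimensional.

\begin{lemma}[\cite{Tr}; {\cite[Section 3.1]{Sch}}]\label{traynor}
For any $a,\delta>0$ there is a symplectic embedding
$z\mapsto(q(z),p(z))$ of the disk $\{\pi|z|^2<a\}$ into
$(0,1)\times(0,\infty)$ such that $p(z)\leq\pi|z|^2+\delta$.
\end{lemma}

\begin{theorem}[Schlenk, {\cite[Theorem 3 and Chapter 6]{Sch}}]\label{schlenk}
Let $W$ be a connected symplectic manifold of finite volume, and let
$\delta>0$. Then some open polydisk of the same dimension and of volume
greater than $(1-\delta)\Vol W$ embeds symplectically into $W$.
\end{theorem}

The polydisk in Theorem~\ref{schlenk} is long and thin; its proportions
cannot be prescribed.

\subsection{Hyperk\"ahler manifolds}

\begin{definition}
A {\bf hyperk\"ahler manifold} is a simply connected compact K\"ahler
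manifold $M$ such that $H^{2,0}(M)$ is spanned by a holomorphic
symplectic form.
\end{definition}

We write $\mathsf q$ for the Bogomolov--Beauville--Fujiki form on
$H^2(M,\R)$. It is integral, of signature $(3,b_2-3)$, and satisfies
\begin{equation}\label{fujiki}
\int_M\eta^{2n}=c_M\,\mathsf q(\eta,\eta)^n,
\qquad 2n=\dim_\C M,\quad c_M>0.
\end{equation}

\subsection{Lagrangian fibrations}

\begin{definition}
A {\bf Lagrangian fibration} on a hyperk\"ahler manifold $M$ is a
surjective holomorphic map $\pi:M\to B$ with connected fibers, where $B$
is a normal projective variety and $0<\dim B<\dim M$.
\end{definition}

\begin{theorem}[Matsushita, \cite{Ma}]
The smooth fibers of a Lagrangian fibration are complex tori of
dimension $\frac12\dim M$, and the holomorphic symplectic form vanishes
on them.
\end{theorem}

\begin{claim}\label{syz}
A hyperk\"ahler manifold with $b_2\geq5$ can be deformed to one with a
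Lagrangian fibration.
\end{claim}

\begin{proof}
By Meyer's theorem, there is a non-zero integral class $L$ with
$\mathsf q(L,L)=0$. Since the period map is surjective, some deformation
has its rational Picard group spanned by $L$. On this deformation, $L$ or
$-L$ is nef (see \cite[Section 2.2]{KV}). The hyperk\"ahler SYZ theorem
(\cite{O1}; see also \cite{EM}) states that a line bundle with non-zero
nef isotropic first Chern class is semiample. The associated map is a
Lagrangian fibration.
\end{proof}

\begin{remark}
For the known deformation types, explicit fibrations are listed in
\cite[Section 1.3]{KV}. For these types, and for tori, our results do not
depend on \cite{O1} or \cite{EM}.
\end{remark}

\section{Symplectic forms of K\"ahler type: preliminary results}

\subsection{The symplectic Teichm\"uller space}

Let $(M,I)$ be a hyperk\"ahler manifold. Denote by $\Symp$ the space of
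symplectic forms which are K\"ahler for some complex structure of
hyperk\"ahler type on $M$, with the $C^\infty$-topology. Let $\Teich_s$
be the connected component of $\Symp/\Diff^0$ containing the K\"ahler
forms of $I$. By the Kodaira--Spencer stability theorem, it contains the
K\"ahler forms of all deformations of $I$. Let $\Gamma$ be the image in
$GL(H^2(M,\Z))$ of the group of diffeomorphisms preserving this
component.

\begin{theorem}[\cite{AV}, \cite{V}]\label{torelli}
The map $\omega\mapsto[\omega]$ is a homeomorphism from $\Teich_s$ onto
$\{\eta\in H^2(M,\R)\mid\mathsf q(\eta,\eta)>0\}$. The group $\Gamma$
has finite index in $O(H^2(M,\Z),\mathsf q)$.
\end{theorem}

When $M$ is the torus $\R^{2m}/\Z^{2m}$, we let $\Teich_s$ be the space
of linear symplectic forms inducing a given orientation, and put
$\Gamma=SL(2m,\Z)$. By Moser's theorem, any K\"ahler form on a complex
torus is isotopic to a linear one.

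\begin{definition}
In both cases, the forms representing points of $\Teich_s$ are said to
be {\bf of K\"ahler type}. Such a form is {\bf rational} if a non-zero
real multiple of its class lies in $H^2(M,\Q)$, and {\bf irrational}
otherwise. We denote by $\Teich_s^v\subset\Teich_s$ the set of forms of
volume $v$.
\end{definition}

\begin{remark}\label{homogeneous}
We have $\Teich_s^v=G/H$. For a torus, $G=SL(2m,\R)$ and $H=Sp(2m,\R)$.
For a hyperk\"ahler manifold, \eqref{fujiki} and Theorem~\ref{torelli}
give $G=SO^+(3,b_2-3)$ and $H=SO^+(2,b_2-3)$, where $SO^+$ denotes the
identity component. From now on we replace $\Gamma$ by $\Gamma\cap G$.
It is a lattice in $G$ by the theorem of Borel and Harish-Chandra.
\end{remark}

The following observation is standard; compare \cite{EV1}.

\begin{lemma}\label{open}
Let $K_1,\dots,K_k$ be star-shaped compact sets, and $M$ a compact
manifold. The set of symplectic forms $\omega$ such that the $K_i$ pack
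$(M,\omega)$ is $C^\infty$-open and invariant under diffeomorphisms.
\end{lemma}

\begin{proof}
Invariance is clear. Let $f_i:U_i\to(M,\omega)$ be a packing. We may take
for $U_i$ a small metric neighbourhood of $K_i$, which is star-shaped,
and assume that $f_i$ extends past its closure. For $\omega'$ close to
$\omega$, the radial homotopy formula gives
$f_i^*\omega'=\omega_0+d\beta_i$ with $\beta_i$ small. Moser's flow for
the path $\omega_0+\tau\,d\beta_i$ is then defined near $K_i$ for
$\tau\in[0,1]$ and stays in $U_i$. Composing its time-one map with $f_i$
gives a packing of $(M,\omega')$.
\end{proof}

\subsection{Closed invariant subsets}

The next theorem combines Ratner's description of orbit closures
(\cite{Ra}) with the results of Dani--Margulis and Mozes--Shah on
sequences of closed orbits (\cite{DM}, \cite{MS}). A more general
version can be found in \cite[Section 1]{BQ}.

\begin{theorem}\label{ratner}
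Let $G$ be a connected semisimple linear Lie group, $\Gamma\subset G$ a
lattice, and $H\subset G$ a connected semisimple subgroup with finite
centralizer and without compact factors. Then every closed $H$-invariant
subset of $\Gamma\backslash G$ is a finite union of closed orbits
$x_iH_i$ of finite invariant measure, where the $H_i\supset H$ are closed
connected subgroups.
\end{theorem}

\begin{corollary}\label{closed}
Let $M$ be a torus, or a hyperk\"ahler manifold with $b_2\geq4$. Then a
closed $\Gamma$-invariant subset $Z\subsetneq\Teich_s^v$ consists of
finitely many $\Gamma$-orbits of rational forms.
\end{corollary}

\begin{proof}
For the pairs of Remark~\ref{homogeneous}, the group $H$ is semisimple
without compact factors, and $\mathfrak g/\mathfrak h$ is a non-trivial
irreducible $H$-module. Hence $H$ has finite centralizer, and there are no
connected subgroups strictly between $H$ and $G$. The set $Z$ corresponds
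to a proper closed $H$-invariant subset of $\Gamma\backslash G$. By
Theorem~\ref{ratner}, $Z$ is a finite union of orbits $\Gamma\eta$ such
that $\Gamma$ meets the stabilizer $G_\eta$ in a lattice. By Borel's
density theorem, this lattice has the same fixed vectors in $H^2(M,\R)$
as $G_\eta$, namely the line $\R\eta$. The lattice consists of integer
matrices, so this line is rational.
\end{proof}

\section{Main results}

\subsection{Unobstructed packings}

The main result of the paper is the following theorem. By
Claim~\ref{syz}, it applies to every hyperk\"ahler manifold with
$b_2\geq5$.

\begin{theorem}\label{main}
Let $M$ be a torus, or a hyperk\"ahler manifold which has a deformation
with a Lagrangian fibration, and let $\dim_\R M=2m\geq4$. Let
$K_1,\dots,K_k\subset\R^{2m}$ be admissible sets, and let
$v>\sum\Vol K_i$.
\begin{itemize}
\item[(i)] The $K_i$ pack $(M,\omega)$ for every irrational form $\omega$
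of K\"ahler type and of volume $v$.
\item[(ii)] The same holds for the rational forms of K\"ahler type and of
volume $v$, with at most finitely many exceptions up to diffeomorphism.
\end{itemize}
\end{theorem}

The proof is completed in Subsection~\ref{collapse}. We begin by putting
all the $K_i$ into one set of a simple form.

\begin{definition}
Let $g,h$ be smooth functions on $\R^{m-1}$, with $h\geq0$ compactly
supported. Write $p=(p_1,p')$. The set
\[
S(g,h)=\{(q,p)\mid q\in(0,1)^m,\ \ g(p')<p_1<g(p')+h(p')\}
\]
is called a {\bf strip}. Its volume is $\int h$.
\end{definition}

\begin{lemma}\label{strip}
Admissible sets of total volume less than $v$ pack a strip of volume less
than $v$.
\end{lemma}

\begin{proof}
Consider first a single set $K$. We claim that $K$ embeds into
$(0,1)^m\times C'$, where $C'$ is a compact set whose intersections with
the lines parallel to the $p_1$-axis are connected, and $|C'|$ is
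arbitrarily close to $\Vol K$.

In case (L), a map $(q,p)\mapsto(Aq+b,(A^t)^{-1}p)$ takes $K$ to
$[\delta,1-\delta]^m\times C'$, with $C'$ convex and
$|C'|=(1-2\delta)^{-m}\Vol K$. In case (R), we apply
Lemma~\ref{traynor} in each variable and take
\[
C'=\{p\in\R^m_{\geq0}\mid \text{there is }p^\circ\in\Omega
\text{ with }p_i\leq p_i^\circ+\delta\text{ for all }i\}.
\]
These sets decrease to the moment image $\Omega$ as $\delta\to0$. In both
cases, the embedding is defined in a neighbourhood of $K$.

Write $C'=\{p\mid p'\in E,\ a(p')\leq p_1\leq b(p')\}$. The set $E$ is
compact, $a$ is lower semicontinuous, and $b$ is upper semicontinuous.
Therefore there are smooth functions $g,g_1$ on $\R^{m-1}$ with $g<a$ and
$b<g_1$ on $E$, such that $\int_E(g_1-g)$ is arbitrarily close to $|C'|$.
Put $h=\chi\cdot(g_1-g)$, where the cut-off function $\chi$ equals $1$ on
$E$ and is supported in a small neighbourhood of $E$. Then $K$ packs
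$S(g,h)$, and $\int h$ is arbitrarily close to $\Vol K$.

For several sets, we translate their strips in the $p_m$-direction until
the functions $h$ have disjoint supports. The union of the translates is
again a strip.
\end{proof}

\subsection{Products of annuli and tori}

Consider the annulus $A(L)=(\R/\Z)\times(0,L)$ and the torus
$T(\varepsilon)=(\R/\Z)\times(\R/\varepsilon\Z)$, with coordinates
$(q,p)$ and the form $dp\wedge dq$.

\begin{definition}
A {\bf $c$-model} is a symplectic manifold
\[
Y=A(L_1)\times\dots\times A(L_l)\times
T(\varepsilon_1)\times\dots\times T(\varepsilon_r),
\]
where $l,r\geq1$, $L_i\geq c$ and $\varepsilon_j\leq1/c$.
\end{definition}

\begin{proposition}\label{stack}
Let $S(g,h)\subset\R^{2m}$ be a strip with $\int h<v_0$. Then, for $c$
sufficiently large, $S(g,h)$ embeds symplectically into every
$2m$-dimensional $c$-model $Y$ with $v_0\leq\Vol Y\leq2v_0$.
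\end{proposition}

Given $Y$, we split the momenta as $p=(s,u,w)$, where $s\in\R$,
$u=(u_2,\dots,u_l)\in\R^{l-1}$ and $w\in\R^r$. Let
$\Lambda=\bigoplus\varepsilon_j\Z\subset\R^r$. When $w$ is reduced modulo
$\Lambda$, many sheets of the strip overlap. The following lemma shifts
them in the $u$-direction so that their total thickness is everywhere
less than $L_1$.

\begin{lemma}\label{spread}
Under the assumptions of Proposition~\ref{stack}, there is a smooth map
$\gamma:\R^r\to\R^{l-1}$ such that the function
$\tilde h(u,w)=h(u-\gamma(w),w)$ is supported in
$\prod_{i\geq2}(0,L_i)\times\R^r$ and satisfies
\begin{equation}\label{sum}
\sup_{u,w}\ \sum_{\lambda\in\Lambda}\tilde h(u,w+\lambda)<L_1.
\end{equation}
\end{lemma}

\begin{proof}
In this proof the index $i$ runs from $2$ to $l$. When $l=1$, the variable
$u$ is absent and the products over $i$ are equal to $1$.

\smallskip\noindent{\bf Step 1: sums over a lattice.}
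Fix $v_1$ with $\int h<v_1<v_0$, and $\rho>0$ such that $h$ is supported
in $(-\rho,\rho)^{m-1}$. Call a lattice in $\R^{m-1}$ {\em $R$-fine} if
its dual lattice meets $[-R,R]^{m-1}$ only at the origin. The Fourier
transform of $h$ satisfies $|\hat h(\xi)|=O(|\xi|^{-m})$. Hence the sum
of $|\hat h|$ over the non-zero vectors of the dual of an $R$-fine lattice
is $O(R^{-m})$, uniformly in the lattice. By Poisson summation, we can fix
$R\geq1$, depending only on $h$ and $v_1$, such that
\begin{equation}\label{poisson}
\sum_{x\in x_0+\Delta}h(x)\leq\frac{v_1}{\operatorname{covol}\Delta}
\end{equation}
for every $R$-fine lattice $\Delta$ and every $x_0\in\R^{m-1}$.

\smallskip\noindent{\bf Step 2: the choice of a lattice.}
Assume that $c>\max(R,2\rho)$, and put $\ell_i=L_i-2\rho$. For
$\theta=(\theta_{ij})\in[0,1]^{(l-1)r}$, let $N:\R^r\to\R^{l-1}$ be the
linear map with entries $N_{ij}=2\ell_i\theta_{ij}/\varepsilon_j$. The
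lattice
\[
\Delta_\theta=\Big\{(N\lambda+\nu,\lambda)\ \Big|\
\lambda\in\Lambda,\ \nu\in\bigoplus 2\ell_i\Z\Big\}
\]
has covolume $2^{l-1}\prod\ell_i\prod\varepsilon_j$. Its dual consists of
the pairs $(\xi,\zeta)$ such that
\[
n_i:=2\ell_i\xi_i\in\Z
\qquad\text{and}\qquad
\varepsilon_j\zeta_j+\sum_i n_i\theta_{ij}\in\Z
\]
for all $i$ and $j$.

A non-zero dual vector with $n=0$ has some $|\zeta_j|\geq c>R$. Now fix
$n\neq0$ and choose $\theta$ uniformly at random. The vector
$(\sum_i n_i\theta_{ij})_j$ is uniformly distributed in $(\R/\Z)^r$.
Therefore a dual vector with this $n$ and with all $|\zeta_j|\leq R$
exists with probability at most $\prod 2R\varepsilon_j$. The number of
vectors $n$ with all $|\xi_i|\leq R$ is at most
$\prod(4R\ell_i+1)\leq\prod 5RL_i$. So $\Delta_\theta$ fails to be
$R$-fine with probability at most
\[
(5R)^{m-1}\,\frac{\Vol Y}{L_1}\leq(5R)^{m-1}\,\frac{2v_0}{c}.
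\]
For large $c$ this is less than $1$, and we fix $\theta$ such that
$\Delta_\theta$ is $R$-fine.

\smallskip\noindent{\bf Step 3: folding the linear map.}
Define a continuous map $\gamma$ by
\[
\gamma_i(w)=\rho+\dist\big((Nw)_i,\,2\ell_i\Z\big)\in[\rho,L_i-\rho].
\]
Then $\tilde h$ has the required support. Fix $(u,w)$. For each
$\lambda\in\Lambda$, there are signs $e_i=\pm1$ and numbers
$\nu_i\in2\ell_i\Z$ such that
\[
\gamma_i(w+\lambda)=\rho+e_i\big((Nw)_i+(N\lambda)_i+\nu_i\big).
\]
Group the $\lambda$ according to the sign vector $e$. Within one group,
the points $(u-\gamma(w+\lambda),w+\lambda)$ are distinct. They lie in a
single coset of the lattice obtained from $\Delta_\theta$ by multiplying
the coordinate $u_i$ by $-e_i$ for each $i$. This lattice is $R$-fine and
has the same covolume as $\Delta_\theta$. There are $2^{l-1}$ groups, so
\eqref{poisson} gives
\[
\sum_{\lambda\in\Lambda}\tilde h(u,w+\lambda)
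\leq\frac{v_1}{\prod\ell_i\prod\varepsilon_j}
\leq L_1\,\frac{v_1}{v_0}\Big(1-\frac{2\rho}{c}\Big)^{-m}.
\]
For large $c$ the right-hand side is less than $L_1$.

It remains to smooth $\gamma$. The function $h$ is Lipschitz, and the sum
in \eqref{sum} has at most $\prod(2\rho/\varepsilon_j+1)$ non-zero terms,
whatever $\gamma$ is. Thus \eqref{sum} and the condition on the support
survive a sufficiently close uniform approximation of $\gamma$ by a smooth
map.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stack}]
Let $\prec$ be the lexicographic order on $\Lambda$, and put
\[
\varphi(u,w)=\sum_{\lambda\prec0}\tilde h(u,w+\lambda).
\]
The sum is locally finite, so $\varphi$ is smooth. The order is invariant
under translations, which gives
\begin{equation}\label{order}
\varphi(u,w+\lambda)\geq\varphi(u,w)+\tilde h(u,w)
\qquad\text{for all }\lambda\succ0.
\end{equation}
Consider the diffeomorphism of $\R^m$
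\[
\psi(s,u,w)=\big(s-g(u,w)+\varphi(u+\gamma(w),w),\ \ u+\gamma(w),\ \ w\big).
\]
It maps the set $\{g<s<g+h\}$ onto
$D=\{\varphi<s<\varphi+\tilde h\}$. By Lemma~\ref{spread}, $D$ is contained
in $\prod_{i=1}^l(0,L_i)\times\R^r$. By \eqref{order}, $D$ is disjoint from
its translates by the non-zero vectors of $\Lambda$.

The cotangent lift
\[
\Psi(q,p)=\big((d\psi_p^{\,t})^{-1}q,\ \psi(p)\big)
\]
preserves $\sum q_i\,dp_i$. Reducing its first component modulo $\Z^m$ and
its second component modulo $\Lambda$, we obtain a symplectic immersion
$S(g,h)\to Y$. We show that it is injective.

Two points with the same image have the same coordinate $p$, because $D$
is disjoint from its translates. Their $q$-coordinates differ by a vector
$x\in(-1,1)^m$ with $(d\psi_p^{\,t})^{-1}x\in\Z^m$. The matrix
$(d\psi_p^{\,t})^{-1}$ is lower triangular, with all diagonal entries equal
to $1$. Hence $x_1$ is an integer, so $x_1=0$. Then $x_2$ is an integer, so
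$x_2=0$, and continuing in this way we get $x=0$.
\end{proof}

\subsection{Lagrangian fibrations with small fibers}\label{collapse}

\begin{proposition}\label{models}
Let $M$ be as in Theorem~\ref{main}, and let $v,c>0$ and $0<\delta<1$. Then
there is a form $\omega$ of K\"ahler type and of volume $v$ such that
$(M,\omega)$ contains a $c$-model of volume greater than $(1-\delta)v$ as
an open subset.
\end{proposition}

\begin{proof}
For a torus, take $T(L)\times T(\varepsilon)^{m-1}$ with
$L\varepsilon^{m-1}=v$ and $\varepsilon$ small. It contains
$A(L)\times T(\varepsilon)^{m-1}$.

Let $M$ be hyperk\"ahler, with $m=2n$. After a deformation, we have a
Lagrangian fibration $\pi:M\to B$. Let $B^\circ$ be a dense Zariski open
subset of the smooth locus of $B$ over which $\pi$ is a submersion. Let
$\omega_B$ be the restriction of the Fubini--Study form under a projective
embedding of $B$.

\smallskip\noindent{\bf Step 1: the base and the fiber.}
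The symplectic manifold $(B^\circ,\omega_B)$ is connected and has finite
volume. By Theorem~\ref{schlenk}, it contains concentric closed polydisks
$P'\subset\operatorname{int}P$ with $\Vol P'>(1-\delta)\Vol B^\circ$. Let
$a_1,\dots,a_n$ be the areas of the factors of $P'$. An open disk of area
$a$ without its center is symplectomorphic to $A(a)$. Thus $P'$ contains
$\prod A(a_i)$ as a subset of full measure.

Let $F$ be the fiber over the center of $P$. The image of the restriction
map $H^2(M,\R)\to H^2(F,\R)$ is a rational subspace. Since $F$ is
Lagrangian, it is also the image of $H^{1,1}(M,\R)$. Hence the K\"ahler
cone of $M$ maps onto an open subset of it. We can therefore choose a
K\"ahler form $\omega_M$ whose restriction $\omega_F$ to $F$ has its class
in $H^2(F,\Q)$. By Moser's theorem and the normal form for integral
alternating forms,
\[
(F,\omega_F)\cong T(d_1)\times\dots\times T(d_n)
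\]
for some $d_j>0$.

\smallskip\noindent{\bf Step 2: straightening the fibration.}
For $t>0$, the form $\omega_t=\pi^*\omega_B+t\omega_M$ is K\"ahler. We claim
that, for small $t$, the product $(P'\times F,\ \omega_B+t\omega_F)$ embeds
symplectically into $(M,\omega_t)$.

The $\omega_M$-orthogonal complements to the fibers form a connection over
$B^\circ$. As $\omega_M$ is closed, its parallel transport preserves the
symplectic forms on the fibers. Transport along the rays of $P$ identifies
$\pi^{-1}(P)$ with $P\times F$. Since $P$ is contractible, on this product
we have $\omega_M=\omega_F+d\beta$, and $d\beta$ vanishes on each fiber.

Consider the forms $\alpha_\tau=\omega_B+t(\omega_F+\tau\,d\beta)$, for
$\tau\in[0,1]$, and Moser's equation $\iota_Z\alpha_\tau=-t\beta$. Write
$Z=Z'+Z''$ with $Z'\in TP$ and $Z''\in TF$. The equation is equivalent to
the system
\begin{align*}
\omega_B(Z',\cdot)+t\tau\,d\beta(Z,\cdot)&=-t\beta &&\text{on }TP,\\
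\omega_F(Z'',\cdot)+\tau\,d\beta(Z',\cdot)&=-\beta &&\text{on }TF.
\end{align*}
This system makes sense at $t=0$, where it is block triangular and
invertible, and gives $Z'=0$. The set $P\times F\times[0,1]$ is compact. So,
for small $t>0$, the forms $\alpha_\tau$ are symplectic and $Z'=O(t)$
uniformly. The trajectories of $Z$ starting in $P'\times F$ then remain in
$P\times F$ for $\tau\in[0,1]$. The time-one map pulls back
$\alpha_1=\omega_t$ to $\alpha_0=\omega_B+t\omega_F$, which proves the
claim.

\smallskip\noindent{\bf Step 3: rescaling.}
Expanding $\omega_t^{2n}$ and integrating along the fibers, we find
\[
\Vol(M,\omega_t)=t^n\big(\Vol B^\circ\cdot\Vol F+O(t)\big).
\]
Choose $\kappa_t>0$ such that $\kappa_t\omega_t$ has volume $v$. Then
$\kappa_t$ is of order $t^{-1/2}$ as $t\to0$. By Steps 1 and 2,
$(M,\kappa_t\omega_t)$ contains
\[
\prod_{i=1}^n A(\kappa_ta_i)\times\prod_{j=1}^n T(\kappa_t\,t\,d_j).
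\]
For small $t$ this is a $c$-model, and its volume tends to
$v\Vol P'/\Vol B^\circ>(1-\delta)v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $v_0$ with $\max(v/2,\sum\Vol K_i)<v_0<v$. By Lemma~\ref{strip} and
Proposition~\ref{stack}, there is a $c$ such that the $K_i$ pack every
$2m$-dimensional $c$-model of volume between $v_0$ and $v$. By
Proposition~\ref{models}, they pack $(M,\omega)$ for some
$\omega\in\Teich_s^v$.

Let $Z\subset\Teich_s^v$ be the set of forms for which there is no packing.
We have just shown that $Z\neq\Teich_s^v$. By Lemma~\ref{open}, $Z$ is
closed and $\Gamma$-invariant. In the hyperk\"ahler case, the class
$[\pi^*\omega_B]$ is non-zero and isotropic by \eqref{fujiki}, so
$b_2\geq4$. Corollary~\ref{closed} shows that $Z$ consists of finitely many
$\Gamma$-orbits of rational forms. This proves both (i) and (ii).
\end{proof}

\subsection{Products of tori and hyperk\"ahler manifolds}

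As an application of the construction, we obtain the same conclusion for
products. The shapes need not split according to the factors.

\begin{theorem}
Let $M_1,\dots,M_e$ be manifolds as in Theorem~\ref{main}, and let
$\omega_j$ be an irrational form of K\"ahler type on $M_j$. Then
$\prod(M_j,\omega_j)$ is packed by any finite collection of admissible sets
of its dimension whose total volume is less than its own.
\end{theorem}

\begin{proof}
Let $v_j=\Vol(M_j,\omega_j)$. Consider the set
$U\subset\prod\Teich_s^{v_j}(M_j)$ of product forms for which the packing
exists. A product of $c$-models is a $c$-model. Hence $U$ is non-empty, by
Lemma~\ref{strip} and Propositions~\ref{stack} and~\ref{models}. By
Lemma~\ref{open}, it is open and invariant under the product of the groups
$\Gamma$. By Corollary~\ref{closed}, each $\omega_j$ has a dense orbit. The
orbit of $(\omega_1,\dots,\omega_e)$ is therefore dense, and it meets $U$.
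\end{proof}

Two questions remain. The exceptional set in Theorem~\ref{main}\,(ii) is
empty for ellipsoids, by \cite{EV2}. We do not know whether it is always
empty, even for one polydisk in the standard four-torus. We also do not know
whether Theorem~\ref{main} holds for arbitrary convex bodies in $\R^{2m}$.

\end{document}
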